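\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remn}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\wt}{\widetilde}
\newcommand{\hc}{\widehat{\chi}}

\title[Cohomology of a current superalgebra]{Leading terms and cohomology of the current superalgebra $sl_2\otimes\Lambda[\theta_1,\theta_2,\theta_3]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomology ring of the Lie superalgebra $sl_2\otimes\Lambda[\theta_1,\theta_2,\theta_3]$ relative to $sl_2$. This ring is the classical BPS cohomology of the BMN sector of $\mathcal N=4$ Yang--Mills theory with gauge group $SU(2)$. We prove that its even-degree part is generated by $17$ quadratic classes, and we give a basis of its odd-degree part. This confirms the description of the non-graviton classes proposed by Choi, Kim, Lee, Lee and Park on the evidence of the Euler characteristic, and shows that there are no further classes. As an application we find all products and a minimal set of generators.
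\end{abstract}

\maketitle

Let $\g=sl_2(\C)$, and let $A=\Lambda[\theta_1,\theta_2,\theta_3]$ be the Grassmann algebra on three odd generators. Then $\g\otimes A$ is a Lie superalgebra of dimension $12|12$ with the bracket
\[
[x\otimes a,\,y\otimes b]=[x,y]\otimes ab .
\]
Our subject is its relative cohomology with trivial coefficients,
\[
H=\bigoplus_{q\geqslant0}H^q,\qquad H^q=H^q(\g\otimes A,\g;\C).
\]
The absolute cohomology is $H\otimes H^*(\g)$. We write $H^\ev$ and $H^\od$ for the sums over even and odd $q$. One consequence of our results is the formula
\begin{equation}\label{eqdim}
\sum_{q=0}^\infty\dim H^q\;t^q=\frac{1+13t^2+35t^4+7t^6+8t^7}{(1-t^2)^4}.
\end{equation}
The cohomology is also graded by the degrees in $\theta_1,\theta_2,\theta_3$. Mark them by $x_1,x_2,x_3$, and put $X=x_1x_2x_3$. We shall show that the Poincar\'e series of $H^\od$ is
\begin{equation}\label{eqodd}
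\frac{t^7X^4}{1-t^2X^2}\;\prod_{i=1}^3\frac{1+x_i}{1-t^2Xx_i}.
\end{equation}

For a Grassmann algebra on one generator the cohomology is described by Chevalley's restriction theorem. For two generators the problem belongs to the theory of the derived commuting scheme, where the answer is again given by restriction to a Cartan subalgebra (see \cite{BFPRW,LNY}). For three generators this description breaks down.

The case of three generators came to attention through physics. Chang and Yin \cite{CY} expressed the classical $1/16$-BPS cohomology of $\mathcal N=4$ Yang--Mills theory as the relative cohomology of a current superalgebra over $\C[z_1,z_2]\otimes A$. The part not involving $z_1,z_2$ is called the BMN sector, and for the group $SU(2)$ it is our $H$. Polynomials in the classes of degree $2$ are called \emph{gravitons}. The remaining classes, called \emph{fortuitous}, are studied as candidates for black hole microstates. The first of them was found by computer by Chang and Lin \cite{CL}, and a representative was written down in \cite{CKLP}. A mathematical account of this circle of questions is given in \cite{Ch}.

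The work closest to ours is that of Choi, Kim, Lee, Lee and Park \cite{CKLLP}. They subtracted the Euler characteristic of the gravitons from that of $H$, and obtained \eqref{eqodd} at $t=-1$, up to the signs of the $x_i$. They constructed an infinite sequence of nonzero classes accounting for the first factor. They attributed the numerators $1+x_i$ to supersymmetry descendants, and proposed that the denominators come from multiplication by three particular gravitons.

An Euler characteristic does not show that these products are independent, and it does not see pairs of classes of opposite parity. As far as I know, both questions have remained open. Recently Kim, Lee, Lee and Song \cite{KLLS} proved that for $SU(2)$ a graviton vanishing on diagonal matrices is a coboundary, which justifies the graviton count. Fortuitous BMN classes for all the groups $SU(N)$ are the subject of \cite{MKL}.

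We answer both questions. The main point is that one of the generators of the standard complex defines a filtration whose spectral sequence can be computed by hand. Its first term is governed by the Koszul homology of the partial derivatives of the $3\times3$ determinant. Up to two exceptional classes, this homology consists of the polyvector fields on the matrices of rank one. After that the problem reduces to a small complex, in which the differential is triangular in a monomial basis.

In Section \ref{sec1} we write out the complex, introduce the cocycles and the filtration, and state a theorem on leading terms (Theorem \ref{thlead}). Taking it for granted, we compute $H$ in Section \ref{sec2} (Theorem \ref{thmain}). Sections \ref{sec3} and \ref{sec4} contain the proof of Theorem \ref{thlead}. The former treats the Koszul homology by the standard method of passing to sheaves on a punctured cone (compare \cite{Wm}), and the latter constructs the triangular basis. In Section \ref{sec5} we find the multiplication. The proofs use classical invariant theory \cite{Wl} and the coherent cohomology of $\C^n\setminus0$, and do not depend on the other works quoted above.

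%======================================================================
\section{Theorem on leading terms}\label{sec1}

We identify $\g$ with $\C^3$ under the vector product, and put $G=SO_3(\C)$. Take four vectors $\phi_1,\phi_2,\phi_3,f$ with even coordinates and three vectors $\psi_1,\psi_2,\psi_3$ with odd coordinates. Let $R$ be the free supercommutative algebra on these $21$ coordinates. Greek subscripts number the coordinates of a vector.

The vectors $\phi_i$, $\psi_i$ and $f$ are dual to $\g\otimes\theta_i$, $\g\otimes\theta_j\theta_k$ and $\g\otimes\theta_1\theta_2\theta_3$, where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. After normalizing their signs, the standard relative complex becomes $C=R^G$, with the odd derivation
\[
d\phi_i=0,\qquad d\psi_i=\phi_j\times\phi_k,\qquad df=\mu:=\sum_{l=1}^3\phi_l\times\psi_l .
\]

\begin{defn}
\noindent
\begin{enumerate}
\item The \emph{degree} $q$ of a monomial of $R$ is the number of its factors. It is the cohomological degree.
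\item The \emph{weights} of $\phi_i,\psi_i,f$ are $x_i,\,X/x_i,\,X$. Their \emph{total weights} are $1,2,3$. The differential preserves both.
\item The \emph{height} of an element of $R$ is its degree as a polynomial in $f$.
\end{enumerate}
\end{defn}

Let $\Phi$ and $\Psi$ be the matrices with rows $\phi_i$ and $\psi_i$. Put
\[
\Delta=\det\Phi,\quad M=\Phi\Psi^T,\quad N=\Phi^T\Psi,\quad B=\Psi\Phi^T\Psi,\quad e=\tr M=\tr N,\quad c=f\cdot f .
\]
Since $d\Psi$ is the cofactor matrix of $\Phi$, we have
\begin{equation}\label{eqMN}
dM=dN=\Delta\cdot\mathrm{Id},\qquad dB=0 .
\end{equation}
Define the invariant cochains
\begin{gather*}
g_{ij}=\phi_i\cdot\phi_j,\qquad v_{ij}=\phi_i\cdot\psi_j-\tfrac13\delta_{ij}\,e,\qquad
h_i=\phi_i\cdot f+\tfrac12\sum_{j,k}\epsilon_{ijk}\,\psi_j\cdot\psi_k,\\
\Theta=\sum\epsilon_{ijk}\,\epsilon_{\alpha\beta\gamma}\,\psi_{i\alpha}B_{j\beta}B_{k\gamma},
\end{gather*}
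and the odd derivations $\p_1,\p_2,\p_3$ of $R$ by
\[
\p_i\phi_j=\sum_k\epsilon_{ijk}\psi_k,\qquad\p_i\psi_j=\delta_{ij}f,\qquad\p_if=0 .
\]
The $g_{ij},v_{ij},h_i$ span a space of dimension $6+8+3=17$. They are the usual generators of the gravitons, and the $\p_i$ are the usual supersymmetries \cite{CKLLP}. The cochain $\Theta$ has degree $7$ and weight $X^4$.

\begin{lm}\label{lmid}
\noindent
\begin{enumerate}
\item[\rm(1)] The cochains $g_{ij},v_{ij},h_i,\Theta$ are cocycles.
\item[\rm(2)] On $C$ the operators $\p_i$ anticommute with each other and with $d$.
\item[\rm(3)] $\p_kg_{ij}=\sum_l(\epsilon_{kil}v_{jl}+\epsilon_{kjl}v_{il})$,\quad $\p_kv_{ij}=\delta_{kj}h_i-\frac13\delta_{ij}h_k$,\quad $\p_kh_i=0$.
\end{enumerate}
\end{lm}

\begin{proof}
For $g_{ij}$ and $v_{ij}$ use \eqref{eqMN}. Next,
\[
d(\phi_1\cdot f)=(\phi_1\times\phi_2)\cdot\psi_2-(\phi_3\times\phi_1)\cdot\psi_3=-d(\psi_2\cdot\psi_3),
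\]
so $dh_1=0$, and likewise for $h_2,h_3$. We have
\[
\sum_{i,\alpha}\epsilon_{ijk}\epsilon_{\alpha\beta\gamma}\,d\psi_{i\alpha}=\phi_{j\beta}\phi_{k\gamma}-\phi_{j\gamma}\phi_{k\beta},\qquad \Phi^TB=N^2 .
\]
Hence $d\Theta=(\tr N^2)^2-\tr N^4$. This is zero, because an even power of a matrix with odd entries has zero trace.

On each of the seven vectors, $d\p_i+\p_id$ acts as vector multiplication by $\phi_i$. So it is an infinitesimal rotation and annihilates $R^G$. The remaining identities follow directly from the definition of $\p_i$.
\end{proof}

Let $S=\C[y_1,y_2,y_3,z]\otimes\Lambda[\xi_1,\xi_2,\xi_3]$. Restriction to a Cartan subalgebra is the homomorphism $\rho:R\to S$ given by
\[
\phi_i\mapsto(y_i,0,0),\qquad\psi_i\mapsto(\xi_i,0,0),\qquad f\mapsto(z,0,0).
\]

\begin{defn}
A monomial of $S$ is \emph{admissible} if its degree is an even number $2k$ and its degree in $y_1,y_2,y_3$ is at least $k$. The span of the admissible monomials is denoted by $S_+$. The subalgebra of $S_+$ generated by the elements $y_iy_j,\ \rho(v_{ij}),\ y_iz$ is denoted by $S'$.
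\end{defn}

\begin{lm}\label{lmS}
$S_+=S'\oplus\C\,\rho(e)$.
\end{lm}

\begin{proof}
The algebra $S_+$ is generated by the $y_iy_j,\,y_i\xi_j,\,y_iz$, hence by $S'$ and the element $\rho(e)$ of square zero. We have
\[
\sum_j\rho(v_{ij})\,y_j=\tfrac23\,\rho(e)\,y_i,\qquad\sum_j\rho(v_{ij}v_{jk})=\rho(e)\,\rho(v_{ik}).
\]
Multiplying the first equality by $y_k$ or by $z$, we see that $\rho(e)$ times any generator of $S'$ lies in $S'$. Inspection of degree $2$ shows that $\rho(e)\notin S'$.
\end{proof}

Let $K\subset R$ be the subcomplex of elements of height zero. Write $d=d_0+d_1$, where $d_0$ preserves the degree in $f$ and $d_1=\mu\cdot\p/\p f$ lowers it by one. The filtration of $C$ by height is finite in each degree. It gives a multiplicative spectral sequence converging to $H$, with
\[
E_1=\big(H(K)\otimes\C[f]\big)^G,\qquad E_2=H(E_1,d_1).
\]
As $\rho\,d_0=\rho\,d_1=0$, the homomorphism $\rho$ is defined on $E_2$.

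The top components of $h_i$ and $\p_i$ with respect to height are
\[
\bar h_i=\phi_i\cdot f,\qquad\bar\p_i=f\cdot\p/\p\psi_i .
\]
They act on $E_2$ by Lemma \ref{lmid}. For $m\in\mathbb Z_{\geqslant0}^3$ and $I=\{i_1<\dots<i_l\}\subset\{1,2,3\}$ we use the notation $|m|=m_1+m_2+m_3$, $h^m=h_1^{m_1}h_2^{m_2}h_3^{m_3}$, $\p_I=\p_{i_1}\cdots\p_{i_l}$, and similarly for other letters.

\begin{thm}\label{thlead}
\noindent
\begin{enumerate}
\item[\rm(1)] The map $\rho$ is an isomorphism of $E_2^\ev$ onto $S'$.
\item[\rm(2)] The cochains $\bar h^m\,\bar\p_I(c^n\Theta)$, where $m\in\mathbb Z_{\geqslant0}^3$, $I\subset\{1,2,3\}$ and $n\geqslant0$, represent a basis of $E_2^\od$.
\end{enumerate}
\end{thm}

The proof is completed at the end of Section \ref{sec4}.

%======================================================================
\section{Cohomology of the superalgebra $sl_2\otimes A$}\label{sec2}

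We first derive the cohomology from Theorem \ref{thlead}.

By part (1), the algebra $E_2^\ev$ is generated by the top components of the cocycles $g_{ij},v_{ij},h_i$. Therefore all higher differentials vanish on it. The value of a higher differential is represented by a component of fixed height of a coboundary. The map $\rho$ annihilates every such component, and it is injective on $E_2^\ev$. So the higher differentials vanish on the odd part too, and $E_2=E_\infty$.

In particular $c^n\Theta$ is the top component of a cocycle. Moreover $\rho$ is injective on $H^\ev$, since it is injective on the associated graded space. We have obtained our main result.

\begin{thm}\label{thmain}
\noindent
\begin{enumerate}
\item[\rm(1)] The algebra $H^\ev$ is generated by the classes $g_{ij},v_{ij},h_i$. The map $\rho$ embeds it in $S$, and the top components in $z$ of the elements of its image span $S'$.
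\item[\rm(2)] For each $n\geqslant0$ there is a cocycle of degree $2n+7$ and weight $X^{2n+4}$ of the form
\[
\Theta_n=c^n\Theta+(\text{terms of height less than }2n).
\]
\item[\rm(3)] The classes of the cocycles $h^m\,\p_I\Theta_n$, where $m\in\mathbb Z_{\geqslant0}^3$, $I\subset\{1,2,3\}$ and $n\geqslant0$, form a basis of $H^\od$.
\end{enumerate}
\end{thm}

Thus the gravitons are exactly the classes of even degree. The space $H^\od$ is a free module over $\C[h_1,h_2,h_3]\otimes\Lambda[\p_1,\p_2,\p_3]$ with the basis $\Theta_0,\Theta_1,\dots$

\begin{cor}
Formulas \eqref{eqdim} and \eqref{eqodd} hold.
\end{cor}

\begin{proof}
The cocycle $h_i$ has degree $2$ and weight $Xx_i$. The operator $\p_i$ preserves the degree and multiplies the weight by $x_i$. This gives \eqref{eqodd}, and with it the odd part of \eqref{eqdim}.

Counting admissible monomials by the number $l$ of their odd factors, we get for $k\geqslant2$
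\[
\dim H^{2k}=\sum_{l=0}^3\binom3l\bigg[\binom{2k-l+3}{3}-\binom{k+2}{3}\bigg].
\]
The right side is a cubic polynomial in $k$ with the values $1,17,97,297$ at $k=0,1,2,3$. So the formula is valid for $k=0,1$ as well, and these four values determine the even part of \eqref{eqdim}.
\end{proof}

%======================================================================
\section{Koszul homology of the determinant}\label{sec3}

Let $\Mat$ be the space of $3\times3$ matrices $\Phi$. Identify $\psi_{i\alpha}$ with the vector field $\p/\p\phi_{i\alpha}$. Then $K$ becomes the algebra of polynomial polyvector fields on $\Mat$, and $d$ becomes contraction with the differential of $\Delta$. We write $K_p$ for the space of $p$-vector fields and $H_p(K)$ for the homology at $K_p$. The group $\Gamma=SL_3\times SL_3$ acts on this complex by row and column operations. Its second factor contains $G$ and acts on $N$ by conjugation.

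Let $Z$ be the smooth five-dimensional variety of matrices of rank exactly one. It is the critical locus of $\Delta$ in $\Mat^\circ=\Mat\setminus0$. Consider $K$ as a complex of sheaves on $\Mat^\circ$.

Where $\phi_{11}\ne0$, take as coordinates the five entries of the first row and column, and the four entries of the Schur complement of $\phi_{11}$. After multiplying one row of the complement by $\phi_{11}$, we get $\Delta=\zeta_1\zeta_4-\zeta_2\zeta_3$ and $Z=\{\zeta=0\}$. So $K$ is locally the tensor product of a complex with zero differential and the Koszul complex of $\zeta_1,\dots,\zeta_4$. The same holds in the other eight charts.

Consequently the homology sheaves of $K$ on $\Mat^\circ$ are the sheaves $\mathcal T^p$ of $p$-vector fields on $Z$, and the identification is given by restricting a cycle to $Z$. We obtain a homomorphism of algebras
\[
r:H(K)\longrightarrow T=\bigoplus_{p=0}^5H^0(Z,\mathcal T^p).
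\]

To describe $T$, use the principal $\C^*$-bundle
\[
U=(\C^3\setminus0)\times(\C^3\setminus0)\longrightarrow Z,\qquad\phi_{i\alpha}=w_iu_\alpha .
\]
Put $\chi_\alpha=\p/\p u_\alpha$ and $\eta_i=\p/\p w_i$. Give $u_\alpha,\eta_i$ the \emph{charge} $1$, and $w_i,\chi_\alpha$ the charge $-1$. Let $P$ be the part of charge zero of $\C[u,w]\otimes\Lambda[\chi,\eta]$, and put
\[
\e=u\cdot\chi-w\cdot\eta,\qquad\omega=\chi_1\chi_2\chi_3\,\eta_1\eta_2\eta_3 .
\]
Let $\mathcal P^p$ be the sheaf on $Z$ of $\C^*$-invariant $p$-vector fields on $U$. The global sections of these sheaves make up $P$.

The field $\e$ generates the action of $\C^*$ and has no zeros. So multiplication by $\e$ is exact on $\mathcal P^\bullet$, and the projection $\pi:\mathcal P^p\to\mathcal T^p$ is surjective with kernel $\e\mathcal P^{p-1}$. Setting $\iota(\pi x)=\e x$, we get a resolution
\begin{equation}\label{eqres}
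0\longrightarrow\mathcal T^p\xrightarrow{\ \iota\ }\mathcal P^{p+1}\xrightarrow{\ \e\ }\cdots\xrightarrow{\ \e\ }\mathcal P^6\longrightarrow0 .
\end{equation}

\begin{lm}\label{lmT}
\noindent
\begin{enumerate}
\item[\rm(1)] The homology of $(P,\e)$ is $\C\omega$. The map $\iota$ identifies $T$ with the kernel $\e P\oplus\C\omega$ of $\e$ on $P$.
\item[\rm(2)] Let $1\leqslant s\leqslant3$ and $s<p$. Then $H^s(Z,\mathcal T^p)=0$ unless $p+s=5$. In the latter case this space is spanned by the class of $\omega$.
\end{enumerate}
\end{lm}

\begin{proof}
The complex $(P,\e)$ is the part of charge zero of the Koszul complex of the regular sequence $u_1,u_2,u_3,-w_1,-w_2,-w_3$. Together with \eqref{eqres} this gives (1).

The space $H^s(Z,\mathcal P^p)$ is the part of charge zero of $H^s(U,\mathcal O)\otimes\Lambda^p[\chi,\eta]$. The only higher cohomology of $\mathcal O$ on $\C^3\setminus0$ is $H^2$, spanned by the monomials with three negative exponents. Hence $H^1(Z,\mathcal P^p)=H^3(Z,\mathcal P^p)=0$. For $s=2$ the only monomials of charge zero are $\eta_1\eta_2\eta_3/(u_1u_2u_3)$ and $\chi_1\chi_2\chi_3/(w_1w_2w_3)$. So $H^2(Z,\mathcal P^p)=0$ for $p\neq3$. In the range of (2), therefore, $H^s(Z,\mathcal T^p)$ is computed by the global sections of \eqref{eqres}, and (2) follows from (1).
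\end{proof}

\begin{thm}\label{thK}
\noindent
\begin{enumerate}
\item[\rm(1)] $T=r\big(H(K)\big)\oplus\C e$, and $\iota\,r(\Theta)$ is a nonzero multiple of $\omega$.
\item[\rm(2)] The kernel of $r$ is one-dimensional. It is spanned by the class $\tau$ of $\tr N^3$.
\item[\rm(3)] For each traceless complex matrix $Y$, the elements $\tr(YN)$ and $\tr(YN^2)$ are cycles, and in $H(K)$
\[
\tr(YN)\,\tr(YN^2)=\tfrac18\tr(Y^2)\,\tau .
\]
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Proof of (1)}: On $Z$ we have
\[
\phi_{i\alp}=w_iu_\alpha,\qquad N_{\alpha\beta}=\pi(u_\alpha\chi_\beta),\qquad M_{ij}=\pi(w_i\eta_j),\qquad B_{i\alpha}=\pi(\eta_i\chi_\alpha).
\]
These elements generate $\pi(P)$. Let $\bar M,\bar N$ be the traceless parts of $M,N$. By \eqref{eqMN} the entries of $\Phi,\bar M,\bar N,B$ are cycles. On $Z$ they satisfy
\[
\bar N\Phi^T=\tfrac23\,e\,\Phi^T,\qquad\bar M^2=e\bar M,\qquad\bar N^2=e\bar N,\qquad B\bar N=-\tfrac43\,eB .
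\]
As $e^2=0$, it follows that $\pi(P)\subset r(H(K))+\C e$.

At the matrix whose only nonzero entry is $\phi_{11}=1$ we have $B_{i\alpha}=\psi_{i1}\psi_{1\alpha}$. There the five values of $(i,\alpha)$ with $i=1$ or $\alpha=1$ contribute equally to $\Theta$, and the others contribute zero. The result is $\Theta=-20\,\psi_{11}\psi_{12}\psi_{13}\psi_{21}\psi_{31}$. Thus $r(\Theta)$ is a nonzero $5$-vector field. It has degree $-3$ with respect to dilations of $\Mat$, which lift to dilations of $u$. Hence $\iota\,r(\Theta)$ is proportional to $\omega$, and Lemma \ref{lmT}(1) gives $T=r(H(K))+\C e$.

By the Cauchy decomposition of $\C[\Mat]$ we have $K_1^\Gamma=\C[\Delta]\,e$. Since $d(\Delta^ke)=3\Delta^{k+1}$, we get
\begin{equation}\label{eqinv}
H_1(K)^\Gamma=0 .
\end{equation}
So the invariant field $e$ is not in the image of $r$.

\emph{Proof of (2)}: The map $r$ is injective on $H_0(K)$, because the ideal of $2\times2$ minors is prime.

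Let $\mathbb H^*$ be the hypercohomology of $K$ on $\Mat^\circ$, with $K_p$ placed in degree $-p$. The only higher cohomology of $\mathcal O$ on $\Mat^\circ$ is $H^8$, and $K_p=0$ for $p>9$. Hence $H_p(K)\to\mathbb H^{-p}$ is injective for $p=1$ and bijective for $p\geqslant2$. There is a spectral sequence of $\Gamma$-equivariant $\C[\Mat]$-modules
\[
H^s(Z,\mathcal T^p)\Longrightarrow\mathbb H^{s-p},
\]
whose differentials go from $H^s(Z,\mathcal T^p)$ to $H^{s+k}(Z,\mathcal T^{p+k-1})$, $k\geqslant2$. The map $r$ is induced by its edge homomorphism.

Let $p\geqslant2$. The kernel of $r$ on $H_p(K)$ is composed of the surviving parts of $H^s(Z,\mathcal T^{p+s})$ with $1\leqslant s\leqslant3$. By Lemma \ref{lmT}(2) the only nonzero one of these spaces is $H^1(Z,\mathcal T^4)\cong\C$, for $p=3$. It survives, since $H^3(Z,\mathcal T^5)=0$.

The total weight of a $k$-vector field is its degree under dilations plus $3k$. So this class has total weight $-3+12=9$. It is therefore represented by a $\Gamma$-invariant of degree $3$ in $\Phi$ and of degree $3$ in $\Psi$. Such an element is invariant under $GL_3\times GL_3$. By the first fundamental theorem it is a combination of $(\tr N)^3$, $\tr N\tr N^2$ and $\tr N^3$. The first two of these vanish.

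Let $p=1$. The spaces that can contribute to the kernel are $H^2(Z,\mathcal T^3)$ and $H^4(Z,\mathcal T^5)$. The former is a trivial $\Gamma$-module, and is excluded by \eqref{eqinv}. No nonzero differential enters the latter. Indeed, $H^2(Z,\mathcal T^4)=H^1(Z,\mathcal T^3)=0$, and $H^0(Z,\mathcal T^2)$ consists of permanent cycles by (1). So the kernel embeds in $H^4(Z,\mathcal T^5)$ as a $\C[\Mat]$-submodule.

The invariant section $\omega$ trivializes $\mathcal T^5$. The space $H^4(Z,\mathcal O)$ is spanned by the monomials in $u,w$ of charge zero with six negative exponents. Each of its nonzero submodules contains the $\Gamma$-invariant element $(u_1u_2u_3w_1w_2w_3)^{-1}$. By \eqref{eqinv} the kernel is zero.

\emph{Proof of (3)}: Both elements are cycles by \eqref{eqMN}. On $Z$ we have $N^2=eN$, and $\tr(YN)$ is odd, so their product vanishes on $Z$. By (2) its class is $Q(Y)\tau$, where $Q$ is an $SL_3$-invariant quadratic form. Thus $Q(Y)=\kappa\tr(Y^2)$ for a constant $\kappa$. Summing over a basis of $sl_3$ orthonormal for the trace form, we get
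\[
8\kappa\,\tau=\tr N^3-\tfrac13\tr N\tr N^2=\tau .\qedhere
\]
\end{proof}

%======================================================================
\section{Polyvector fields: a triangular basis}\label{sec4}

We now compute the homology of $d_1$. On $Z$ we have $\mu=\pi(u\times\chi)$. Accordingly, consider the odd derivation $D=(u\times\chi)\cdot\p/\p f$ on the three algebras
\[
L=\big(\C[u,f]\otimes\Lambda[\chi]\big)^G,\qquad\wt P=\big(P\otimes\C[f]\big)^G,\qquad\wt T=\big(T\otimes\C[f]\big)^G .
\]
We give $f$ the charge zero. Then $\wt P$ is the part of charge zero of $L\otimes\C[w]\otimes\Lambda[\eta]$. The map $r:E_1\to\wt T$ commutes with the differentials, and $\iota:\wt T\to\wt P$ anticommutes with them. We shall pass from $L$ to $\wt T$, and then to $E_1$.

Put
\[
a=u\cdot u,\qquad b=u\cdot f,\qquad u'=f\times u,\qquad\hc=\tfrac12\,\chi\times\chi,\qquad\lambda=\chi_1\chi_2\chi_3 .
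\]
By the invariant theory of $SO_3$, the invariants of the two vectors $u,f$ form the polynomial ring $\C[a,b,c]$. Their vector covariants form a free module over it with the basis $u,f,u'$. So $L$ has a basis of \emph{monomials} $a^ib^jc^n\sigma$, where $\sigma$ is one of the eight elements
\[
1,\qquad u\cdot\chi,\quad f\cdot\chi,\quad u'\cdot\chi,\qquad u\cdot\hc,\quad f\cdot\hc,\quad u'\cdot\hc,\qquad\lambda .
\]

\begin{lm}\label{lmL}
The monomials
\begin{equation}\label{eqmain}
a^ib^j,\qquad a^ib^j\,u\cdot\chi,\qquad b^jc^n\,f\cdot\hc,\qquad b^jc^n\lambda\qquad(i,j,n\geqslant0)
\end{equation}
are cycles, and they represent a basis of $H(L)$.
\end{lm}

\begin{proof}
For even vectors $V,W$ we have
\[
(V\cdot\chi)(W\cdot\chi)=(V\times W)\cdot\hc,\qquad(V\cdot\chi)(W\cdot\hc)=(V\cdot W)\lambda .
\]
The derivation $D$ annihilates $a,\ b,\ u\cdot\chi,\ f\cdot\hc$ and $\lambda$, while
\[
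Dc=2\,u'\cdot\chi,\qquad D(f\cdot\chi)=2\,u\cdot\hc,\qquad D(u'\cdot\hc)=2a\lambda .
\]
As $u'\cdot f=0$, the monomials \eqref{eqmain} are cycles. Using $u'\times u=bu-af$, $u'\times f=cu-bf$ and $u'\cdot u'=ac-b^2$, we obtain for $n\geqslant0$
\begin{equation}\label{eqtri}
\begin{aligned}
\tfrac12D(c^{n+1})&=(n+1)\,c^n\,u'\cdot\chi,\\
\tfrac12D(c^n\,f\cdot\chi)&=(n+1)\,c^n\,u\cdot\hc-n\,bc^{n-1}f\cdot\hc,\\
\tfrac12D(c^{n+1}u\cdot\chi)&=-(n+1)\,ac^n\,f\cdot\hc+(n+1)\,bc^n\,u\cdot\hc,\\
\tfrac12D(c^n\,u'\cdot\hc)&=(n+1)\,ac^n\lambda-n\,b^2c^{n-1}\lambda .
\end{aligned}
\end{equation}

Call a monomial \emph{initial} if it is $a^ib^j$ times one of the arguments of $D$ in \eqref{eqtri}. Compare monomials first by the exponent of $a$, and then by the exponent of $c$. In each line of \eqref{eqtri} the first term on the right is then the leading one.

Hence passing from an initial monomial $x$ to the leading monomial of $Dx$ is a bijection onto the monomials that are neither initial nor listed in \eqref{eqmain}. By triangularity, the initial monomials, their images under $D$, and the cycles \eqref{eqmain} together form a basis of $L$. The lemma follows.
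\end{proof}

Let $\mathcal B_0$ be the set of monomials $a^ib^jw^m\eta_I$ of charge zero. Let $\mathcal B_1$ be the set of monomials $b^jc^n(f\cdot\hc)\,w^m\eta_I$ of charge zero. Put $\mathcal B=\mathcal B_0\cup\mathcal B_1$.

\begin{lm}\label{lmTT}
The elements $\pi(x)$ with $x\in\mathcal B$, together with the elements $c^nr(\Theta)$ with $n\geqslant0$, represent a basis of $H(\wt T)$.
\end{lm}

\begin{proof}
We have $(u\cdot\chi)(f\cdot\hc)=b\lambda$, and the only monomials $c^n\lambda\,w^m\eta_I$ of charge zero are the $c^n\omega$. So by Lemma \ref{lmL} the elements $x$ and $(u\cdot\chi)x$ with $x\in\mathcal B$, together with the $c^n\omega$, represent a basis of $H(\wt P,D)$. Since $(w\cdot\eta)x$ lies in the span of $\mathcal B$, we may replace $(u\cdot\chi)x$ here by $\e x$.

Let $F\subset\wt P$ be the span of all these $x,\ \e x,\ c^n\omega$. It is stable under $\e$, and $D$ vanishes on it. We have just seen that $\overline P=\wt P/F$ is acyclic for $D$. It is acyclic for $\e$ as well, because by Lemma \ref{lmT}(1) both $F$ and $\wt P$ have $\e$-homology $\C[c]\,\omega$. Hence the sequence
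\[
0\longrightarrow\e\overline P\longrightarrow\overline P\xrightarrow{\ \e\ }\e\overline P\longrightarrow0
\]
is exact. Its connecting homomorphism is an automorphism of $H(\e\overline P,D)$ that lowers the height by one. Heights are nonnegative, so $H(\e\overline P,D)=0$.

The kernels of $\e$ on $F$, $\wt P$ and $\overline P$ form a short exact sequence, since the last of them equals $\e\overline P$. Therefore the kernel on $F$ maps isomorphically onto the $D$-homology of the kernel on $\wt P$. The former has the basis $\e x,\ c^n\omega$, and the latter is $\iota(\wt T)$. It remains to apply $\iota^{-1}$ and Theorem \ref{thK}(1).
\end{proof}

The kernel $\C[c]\tau$ and the cokernel $\C[c]e$ of $r:E_1\to\wt T$ could produce infinitely many pairs of classes invisible to the Euler characteristic. The next lemma shows that they do not.

\begin{lm}\label{lmE}
The map $r$ induces an isomorphism $E_2\oplus\C e\cong H(\wt T)$.
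\end{lm}

\begin{proof}
We have $\mu_\alpha=\sum\epsilon_{\alpha\beta\gamma}N_{\beta\gamma}$. Put $\nu_\alpha=\sum\epsilon_{\alpha\beta\gamma}(N^2)_{\beta\gamma}$. Theorem \ref{thK}(3), applied to skew-symmetric matrices, gives in $E_1$
\[
(f\cdot\mu)(f\cdot\nu)=-\tfrac14\,c\,\tau,\qquad\mu\cdot\nu=-\tfrac34\,\tau .
\]
Consequently
\[
d_1(c^nf\cdot\nu)=2n\,c^{n-1}(f\cdot\mu)(f\cdot\nu)+c^n\mu\cdot\nu=-\frac{2n+3}{4}\,c^n\tau\neq0 .
\]
So the elements $c^nf\cdot\nu$ and $c^n\tau$, $n\geqslant0$, span an acyclic subcomplex $J\subset E_1$. It contains the kernel of $r$.

On $Z$ we have $\nu=e\mu$, whence in $\wt T$
\[
D(c^{n+1}e)=-2(n+1)\,r(c^nf\cdot\nu).
\]
The right side is nonzero by Theorem \ref{thK}(2). Thus $J'=r(J)\oplus c\,\C[c]\,e$ is an acyclic subcomplex of $\wt T$. By Theorem \ref{thK}, the complex $\wt T/J'$ is the direct sum of $E_1/J$ and $\C e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlead}]
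Changing the signs of all the vectors $\phi_i,\psi_i,f$ multiplies a cochain of degree $q$ by $(-1)^q$. On $\wt T$ this corresponds to changing the signs of $u,\chi,f$. So in Lemma \ref{lmTT} the elements of $\pi(\mathcal B_0)$ have even degree, and all the other basis elements have odd degree.

\emph{Proof of (1)}: The map $\rho$ evaluates cochains on matrices of rank at most one, so it factors through $\wt T$. It sends $\pi(a^ib^jw^m\eta_I)$ to $z^jy^m\xi_I$. The condition of charge zero reads $|m|=2i+j+|I|$. So we obtain each admissible monomial exactly once, and $\rho$ is an isomorphism of $H(\wt T)^\ev$ onto $S_+$.

By Lemma \ref{lmE}, $\rho$ maps $E_2^\ev$ isomorphically onto a complement of $\C\rho(e)$ in $S_+$. This complement is a subalgebra containing $\rho(g_{ij}),\,\rho(v_{ij}),\,\rho(\bar h_i)$. By Lemma \ref{lmS} it is $S'$.

\emph{Proof of (2)}: Since $H_6(K)=0$, the element $c^n\Theta$ of $E_1$ is a cycle for $d_1$. So all the listed cochains define classes in $E_2^\od$.

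The space $H(\wt P,D)$ is graded by the degree in $\chi$. Let $\Omega$ be its component of degree $3$. By Lemma \ref{lmL} the monomials $b^jc^n\lambda\,w^m\eta_I$ of charge zero form a basis of $\Omega$. Writing $I'$ for the complement of $I$ in $\{1,2,3\}$, we can list them as
\begin{equation}\label{eqtop}
b^{|m|+|I|}\,c^n\lambda\,w^m\eta_{I'},\qquad m\in\mathbb Z^3_{\geqslant0},\quad I\subset\{1,2,3\},\quad n\geqslant0 .
\end{equation}
Let $\ell:E_2^\od\to\Omega$ be the map $\iota\,r$ followed by projection to $\Omega$. By Lemmas \ref{lmTT} and \ref{lmE}, $E_2^\od$ has a basis that $\iota\,r$ takes to the elements $\e x$ with $x\in\mathcal B_1$ and the elements $c^n\omega$. These project to $(u\cdot\chi)x$ and $c^n\omega$, which are the monomials \eqref{eqtop} with positive and with zero exponent of $b$, respectively. Hence $\ell$ is an isomorphism.

Regard $f$ as a constant vector. Then $\bar\p_i$ is contraction with the differential of the function $\bar h_i$, and on $U$ this function is $bw_i$. As $bw_i$ has charge zero, the contraction anticommutes with $\e$. Therefore $\iota\,r$ transforms $\bar h_i$ into multiplication by $bw_i$, and $\bar\p_i$ into
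\[
-\big(b\,\p/\p\eta_i+w_i\,f\cdot\p/\p\chi\big).
\]
The second summand lowers the degree in $\chi$. It follows that $\ell\big(\bar h^m\bar\p_I(c^n\Theta)\big)$ is a nonzero multiple of the monomial \eqref{eqtop}. This proves (2).
\end{proof}

%======================================================================
\section{Application: multiplication in the cohomology}\label{sec5}

The product in $H^\ev$ is given by the embedding $\rho$ of Theorem \ref{thmain}(1). The other products are as follows.

\begin{thm}\label{thmult}
\noindent
\begin{enumerate}
\item[\rm(1)] $H^\od\cdot H^\od=0$.
\item[\rm(2)] For all $n\geqslant0$ the following relations hold in $H$, where $\Theta_{-1}=0$:
\[
v_{ij}\,\Theta_n=0,\qquad g_{ij}\,\Theta_n=\frac{n}{n+1}\,h_ih_j\,\Theta_{n-1}.
\]
\item[\rm(3)] A minimal set of generators of the algebra $H$ consists of $17$ classes of degree $2$ and of the eight classes $\p_I\Theta_n$ in each degree $2n+7$. In particular $H$ is not finitely generated.
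\end{enumerate}
\end{thm}

\begin{proof}
\emph{Proof of (1)}: The group $G$ contains a rotation reversing the vector $(1,0,0)$. So $\rho$ vanishes on invariant cochains of odd degree. A product of two such classes lies in $H^\ev$, where $\rho$ is injective.

\emph{Proof of (2)}: The basis cocycle $h^m\p_I\Theta_k$ has degree, total weight and height
\[
7+2|m|+2k,\qquad12+4|m|+|I|+6k,\qquad|m|+|I|+2k .
\]
The top components of these cocycles form a basis of $E_\infty^\od$. So a cocycle of odd degree and of height at most $l$ is cohomologous to a combination of basis cocycles of height at most $l$.

The cocycle $v_{ij}\Theta_n$ has degree $2n+9$, total weight $6n+15$ and height at most $2n$. A basis cocycle with this degree and total weight has $k=n+1-|m|$ and $|I|=2|m|-3$. Then $|m|\geqslant2$, and its height is $2n+|m|-1>2n$. Hence $v_{ij}\Theta_n=0$ in $H$.

The cocycle $x=(n+1)g_{ij}\Theta_n-n\,h_ih_j\Theta_{n-1}$ has degree $2n+9$, total weight $6n+14$ and height at most $2n$. Here a basis cocycle has $|I|=2|m|-4$, so its height is $2n+|m|-2\geqslant2n$. It is therefore enough to show that the component of $x$ of height $2n$ is zero in $E_2$. The isomorphism $\ell$ takes this component to a multiple of
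\[
\big((n+1)\,ac^n-n\,b^2c^{n-1}\big)\lambda\,w_iw_j\,\eta_1\eta_2\eta_3,
\]
which is a boundary by the last line of \eqref{eqtri}.

\emph{Proof of (3)}: Let $x$ be one of the $g_{ij},v_{ij},h_i$. The Leibniz rule gives
\[
x\,\p_ky=\pm\big(\p_k(xy)-(\p_kx)\,y\big).
\]
Together with (2) and Lemma \ref{lmid}(3), this expresses every product $x\,\p_I\Theta_n$ in our basis, by induction on $|I|$.

The subspace $\sum_ih_iH^\od$ is stable under the $\p_k$, so the same induction shows that it contains all these products. By Theorem \ref{thmain}(1) it is therefore the space of decomposable classes of odd degree. The $\p_I\Theta_n$ form a basis modulo this subspace. The assertion on generators of even degree follows from Theorem \ref{thmain}(1) and $H^1=0$.
\end{proof}

\begin{remn}
The complex $C$ and its differential are defined for a Grassmann algebra on any number of generators, and in each total weight they depend polynomially on the space of generators. Three generators detect exactly the Young diagrams with at most three rows. So Theorem \ref{thmain} gives the multiplicities of all such diagrams for any number of generators. Diagrams with four or more rows, which are needed for the whole superalgebra $\g\otimes\C[z_1,z_2]\otimes A$, are not covered by our results.
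\end{remn}

\end{document}
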